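\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{\widetilde{SL}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\ST}{S\widetilde{T}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\tr}{\widetilde{\rho}}
\newcommand{\ws}{\omega_\sigma}
\newcommand{\wi}{\omega_\iota}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}
\title[$\cN=2$ super-Teichm\"uller theory: a short proof]{A short proof of the main theorems of $\cN=2$ super-Teichm\"uller theory}
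\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From $\lambda$-lengths, fermions, ratios and two spin structures on a triangulated punctured surface, Ip, Penner and Zeitlin construct a super Fuchsian representation into $\SL(1|2)$ and an equivariant lift of the ideal vertices to a light cone. We give a short proof of their theorem that needs no equations for the light cone, no coordinate formulas for the action and no fundamental domain. The ratios and both spin structures are merged into one connection with values in $O(1,1)$, and the construction then follows from two matrix relations. The $\cN=2$ Ptolemy transformations, including those with identified edges, are read off from a product of two unipotent matrices. Two points in the original statements need correction, and we explain both.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%======================================================================
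\section{Introduction}

\subsection{Brief overview}

Let $F=F_g^s$ be an oriented surface of genus $g$ with $s\geq1$ punctures, where $2g+s-2>0$, and put $\pi_1=\pi_1(F)$. Fix an ideal triangulation $\Delta$ with dual fatgraph $\tau$. We write $\tD$ for the induced triangulation of the universal cover and $\tD_\infty$ for its set of ideal vertices.

Penner \cite{P} encoded a hyperbolic structure on $F$, with a horocycle at each puncture, by an equivariant map from $\tD_\infty$ to the light cone of $\R^{2,1}$, and showed that the $\lambda$-lengths of the edges of $\Delta$ are global coordinates. This is the case $\cN=0$. Penner and Zeitlin \cite{PZ} treated $\cN=1$, where the group is $OSp(1|2)$. Ip, Penner and Zeitlin \cite{IPZ} treated $\cN=2$. There the group is $\SL(1|2)$, with Lie superalgebra $\mathfrak{sl}(1|2)\simeq\mathfrak{osp}(2|2)$, and the light cone is an adjoint orbit $\cL_0\subset\R^{2,2|4}$. A representation $\pi_1\to\SL(1|2)$ is \emph{super Fuchsian} if its projection to $PSL(2,\R)$ is the holonomy of a complete hyperbolic structure of finite area on the oriented surface $F$. The purpose of this paper is to reprove the results of \cite{IPZ} with very little calculation.

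\subsection{Review of earlier work}

The proof in \cite{IPZ}, to our knowledge the only one for $\cN=2$, works with points. It writes out the action in the eight coordinates of $\R^{2,2|4}$, finds equations for $\cL_0$, classifies triples, and solves for the fourth vertex of a quadrilateral. The lift is built one vertex at a time, with four cases at each edge. The representation comes from the side pairings of a fundamental domain, and its independence of that domain is referred to \cite{PZ}. The Ptolemy formulas require the expansion of an inner product and of its square root, further calculations in coordinates, and a separate treatment of identified edges.

Here we construct group elements first and obtain the points from them. Several ingredients are borrowed. The coordinates, the standard triples, the upside-down transformation, and the prime transformation with its cubic relation are due to \cite{IPZ}, as is the device of finding a ratio by comparing diagonal entries. Describing a flat connection by elementary matrices on a blown-up fatgraph is the method of Fock \cite{F} and Fock and Goncharov \cite{FG}. For $\cN=1$ it was used by Bouschbacher \cite{B}, by Musiker, Ovenhouse and Zhang \cite{MOZ}, and in dimension three by Garoufalidis and Yoon \cite{GY}. The last two papers are the closest to ours in method, and both express the $\cN=1$ Ptolemy relations as an addition law at a corner.

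What we add for $\cN=2$ is the use of the whole stabilizer $K\simeq O(1,1)$ of a pair of points. One element of $K$ on each edge records the ratio and both spin structures. This removes the case distinctions, and it lets the addition law govern the ratios as well. No result of the papers above is assumed.

\subsection{Outline of the paper and main results}

Let $\cO(\tau)$ be the set of orientations of the edges of $\tau$ modulo reflections, where a reflection reverses the edges at one vertex (a loop is reversed twice). Following \cite{PZ,IPZ}, we call its elements spin structures. Fix two orientations $\ws,\wi$. A \emph{coordinate vector} consists of
\begin{itemize}
\item a positive even \emph{$\lambda$-length} for each edge of $\Delta$, denoted by the same letter as the edge;
\item a \emph{fermion}, that is, a pair $\theta=(\theta_1,\theta_2)$ of odd elements, for each triangle;
\item positive even \emph{ratios} $h_x,h_{\bar x}$ for the two sides $x,\bar x$ of each edge, subject to
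\end{itemize}
\begin{equation}\label{ratio}
h_{\bar x}=h_x^{-\delta_x},\qquad
\delta_x=\begin{cases}+1&\text{if $\ws$ and $\wi$ agree on the dual edge,}\\-1&\text{otherwise.}\end{cases}
\end{equation}
A \emph{vertex rescaling} multiplies the three ratios of a triangle by some $u>0$, replaces its fermion by $(u^{-1}\theta_1,u\theta_2)$, and adjusts the opposite ratios to preserve \eqref{ratio}.

Sections \ref{sec:cone}--\ref{sec:spin} contain the algebra and notation that we need. In Section \ref{sec:teich} we prove the main theorem, which is \cite[Theorem 1.2]{IPZ}, stated there in more detail as Theorems 7.5 and 7.6. Admissibility is made precise in Definition \ref{adm} and compared with \cite{IPZ} in Remark \ref{dictionary}.

\begin{Thm}\label{main}
For all $\ws,\wi$ and every coordinate vector there is an admissible pair, consisting of a lift $\ell:\tD_\infty\to\cL_0$ and a representation $\hr:\pi_1\to\SL(1|2)$. The pair is unique up to $(\ell,\hr)\mapsto(Q\cdot\ell,Q\hr Q^{-1})$ with $Q\in\SL(1|2)$, and it is unchanged by vertex rescalings. Moreover:
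\begin{enumerate}
\item $\ell(\gamma p)=\hr(\gamma)\cdot\ell(p)$ for all $\gamma\in\pi_1$ and $p\in\tD_\infty$;
\item $\hr$ is super Fuchsian;
\item the projection $\tr:\pi_1\to SL(2,\R)$ of $\hr$ is independent of $\wi$, and $[\ws]\mapsto\tr$ is a bijection from $\cO(\tau)$ onto the set of lifts of the Fuchsian representation $\rho:\pi_1\to PSL(2,\R)$.
\end{enumerate}
\end{Thm}

There is one difference from \cite{IPZ}, where $h_{\bar x}=h_x^{-1}$ is imposed on every edge. Either convention leaves one free ratio per edge, and the two coincide when $\ws=\wi$. When $\ws\neq\wi$, however, invariance under vertex rescalings can fail with the convention of \cite{IPZ}; see Remark \ref{counter}.

The decorated super-Teichm\"uller space $\ST(F)$ is the space of $\SL(1|2)$-orbits of pairs $(\ell,\hr)$ satisfying (1) and (2). We keep $\hr$ as part of the data because, when all fermions vanish, $\ell$ does not depend on the ratios or the orientations. Section \ref{sec:teich} also proves the following converse.

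\begin{Thm}\label{coords}
Every point of $\ST(F)$ arises from Theorem \ref{main}, and its coordinates and orientations are unique up to the gauge transformations \eqref{gauge}. The components of $\ST(F)$ are indexed by the pairs $([\ws],[\wi])\in\cO(\tau)^2$. Each has global analytic coordinates identifying it with
\[\R_+^{8g+4s-7|8g+4s-8}/K,\qquad K\simeq\R_+\rtimes(\Z_2\times\Z_2).\]
If $[\ws]\neq[\wi]$, this quotient is $\R_+^{8g+4s-8|8g+4s-8}/(\Z_2\times\Z_2)$.
\end{Thm}

This corrects \cite[Theorem 1.3]{IPZ}, which has $\Z_2\times\Z_2$ in place of $K$. The additional factor $\R_+$ rescales all triangles by the same $u$. It changes the fermions but not the point of $\ST(F)$, so it must be divided out.

In Section \ref{sec:ptolemy} we prove the second main result of \cite{IPZ}, Theorem 1.4 there.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\foreach \s in {0,7}{
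\begin{scope}[xshift=\s cm]
\draw (-1.7,0) node[left]{$A$} -- node[above left]{$a$} (0,1.7) node[above]{$B$}
 -- node[above right]{$b$} (1.7,0) node[right]{$C$}
 -- node[below right]{$c$} (0,-1.7) node[below]{$D$}
 -- node[below left]{$d$} (-1.7,0);
\end{scope}}
\draw (-1.7,0)--(1.7,0);
\node at (0.7,0.22){$e$};\node at (0,0.8){$\theta$};\node at (0,-0.8){$\sigma$};
\draw[->] (3,0)--(4,0);
\draw (7,-1.7)--(7,1.7);
\node at (6.78,0.8){$f$};\node at (6.2,0){$\mu$};\node at (7.8,0){$\nu$};
\end{tikzpicture}
\caption{A flip, with cross-ratio $\cX=ac/bd$}\label{fig}
\end{figure}

\begin{Thm}\label{ptolemy}
In Figure \ref{fig}, let $a,b,c,d$ be distinct edges of $\Delta$, and let both orientations point from $CDA$ to $ABC$, as can be arranged by a gauge transformation. Let $h_a,h_b,h_c,h_d$ be the ratios inside the quadrilateral, $h_e$ the ratio in $ABC$, and $h_f$ the ratio in $DAB$. After the flip, the same point of $\ST(F)$ has coordinates
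\begin{gather*}
ef=(ac+bd)\left(1+\frac{h_e^{-1}\sigma_1\theta_2+h_e\sigma_2\theta_1}{2(\sqrt{\cX}+1/\sqrt{\cX})}\right),\\
\mu_1=\frac{h_e\theta_1+\sqrt{\cX}\sigma_1}{\cD},\qquad
\mu_2=\frac{h_e^{-1}\theta_2+\sqrt{\cX}\sigma_2}{\cD},\\
\nu_1=\frac{\sigma_1-\sqrt{\cX}h_e\theta_1}{\cD},\qquad
\nu_2=\frac{\sigma_2-\sqrt{\cX}h_e^{-1}\theta_2}{\cD},\\
h_a'=\frac{h_a}{h_ec_\theta},\quad h_b'=\frac{h_bc_\theta}{h_e},\quad
h_c'=h_c\frac{c_\theta}{c_\mu},\quad h_d'=h_d\frac{c_\nu}{c_\theta},\quad h_f=\frac{c_\sigma}{c_\theta^2},
\end{gather*}
where $c_\theta=1+\theta_1\theta_2/6$ and
\[\cD=\sqrt{1+\cX+\tfrac12\sqrt{\cX}\,(h_e^{-1}\sigma_1\theta_2+h_e\sigma_2\theta_1)}.\]
Both orientations now point from $BCD$ to $DAB$, and both are reversed at $b$. All other data are unchanged. If some of $a,b,c,d$ coincide, the same holds with $h'_a,\dots,h'_d$ given by \eqref{newratio}.
\end{Thm}

Appendix \ref{app} records the conventions for $\SL(1|2)$.

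%======================================================================
\section{The group and the light cone}\label{sec:cone}

Put $G=\SL(1|2)$. It is generated by a group $G_0$ of $3\times3$ supermatrices and an involution $\Psi$. As in \cite{IPZ}, a product of two odd entries carries an extra minus sign when matrices are multiplied. For fermions $\theta,\sigma$ and even $a$ we write
\[a\theta=(a\theta_1,a\theta_2),\qquad [\theta,\sigma]=\tfrac12(\theta_1\sigma_2+\theta_2\sigma_1).\]
(The symbol $a\theta$ has a different meaning in \cite{IPZ}.) For even $t$, $u$, $a$, with $u$ invertible and $a>0$, let $Z_u=\operatorname{diag}(u,u^2,u)$, $D_a=\operatorname{diag}(a,1,a^{-1})$, and
\[
J=\mat{0&0&1\\0&1&0\\-1&0&0},\qquad
L(t,\theta)=\mat{1&0&0\\ \theta_2&1&0\\ t+\frac12\theta_1\theta_2&-\theta_1&1}.
\]
We have $J^2=Z_{-1}$, $JD_a=D_a^{-1}J$ and $\Psi Z_u=Z_u^{-1}\Psi$. The elements $Z_u$ and $\Psi Z_u$ form a group $K$ that commutes with $J$ and all $D_a$. It acts on fermions as $O(1,1)$:
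\[Z_u\theta=(u^{-1}\theta_1,u\theta_2),\qquad \Psi\theta=(\theta_2,\theta_1).\]
Multiplying out, and using \eqref{star} for $\Psi$, gives
\begin{gather}
L(t,\theta)L(t',\sigma)=L(t+t'+[\theta,\sigma],\,\theta+\sigma),\label{law}\\
L(t,\theta)D_a=D_aL(a^2t,a\theta),\qquad kL(t,\theta)k^{-1}=L(t,k\theta)\quad(k\in K).\label{scale}
\end{gather}

Let $E_+$ be the matrix whose only nonzero entry is $1$ in position $(1,3)$, and $E_-$ the matrix whose only nonzero entry is $-1$ in position $(3,1)$. The \emph{light cone} is the adjoint orbit $\cL_0=G\cdot E_+$. The group $K$ fixes $E_+$ and $E_-$, the matrix $J$ exchanges them, $L(t,\theta)$ fixes $E_-$, and $D_a\cdot E_\pm=a^{\pm2}E_\pm$. Put
\[E_\theta=L(1,\theta)\cdot E_+,\qquad c_\theta=1+\tfrac16\theta_1\theta_2,\qquad P_\theta=Z_{c_\theta}JL(1,\theta)^{-1}.\]
The matrix $P_\theta$ is the prime transformation of \cite{IPZ}. Since $Z_{c_\theta}\theta=\theta$, its first factor commutes with the other two.

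\begin{Lem}\label{prime}
We have $P_\theta^3=1$, and $kP_\theta k^{-1}=P_{k\theta}$ for $k\in K$. The element $P_\theta$ acts by $E_\theta\mapsto E_-\mapsto E_+\mapsto E_\theta$.
\end{Lem}

\begin{proof}
With $z=\frac12\theta_1\theta_2$ and $R=JL(1,\theta)^{-1}$, the matrices $R$, $R^2$, $R^{-1}$ are
\[
\mat{z-1&\theta_1&1\\-\theta_2&1&0\\-1&0&0},\qquad
\mat{0&0&z-1\\0&1-2z&-\theta_2\\1-z&-\theta_1&-1},\qquad
\mat{0&0&-1\\0&1&-\theta_2\\1&-\theta_1&-1-z}.
\]
Thus $R^2=Z_{1-z}R^{-1}$, and $c_\theta^3=1+z$ gives $P_\theta^3=1$. The second claim follows from \eqref{scale}, since $c_{Z_u\theta}=c_\theta$ and $c_{\Psi\theta}=c_\theta^{-1}$. The first two arrows are immediate from the definitions, and $P_\theta^3=1$ gives the third.
\end{proof}

%======================================================================
\section{Triples in the light cone}\label{sec:triples}

\begin{Def}
The \emph{standard triple} with $\lambda$-lengths $(a,b,e)$ and fermion $\theta$ is
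\begin{equation}\label{standard}
(A,B,C)=\sqrt2\left(\frac{ae}{b}E_-,\ \frac{ab}{e}E_\theta,\ \frac{be}{a}E_+\right).
\end{equation}
\end{Def}

Since $\langle E_+,E_-\rangle=\frac12$, Lemma \ref{prime} shows that any two of $E_-,E_\theta,E_+$ have inner product $\frac12$. Hence $\langle A,B\rangle=a^2$, $\langle B,C\rangle=b^2$ and $\langle C,A\rangle=e^2$. Any three positive multiples of $E_-,E_\theta,E_+$ can be written in the form \eqref{standard}.

\begin{Lem}\label{moves}
Let $(A,B,C)$ be as in \eqref{standard}.
\begin{enumerate}
\item[(a)] $P_\theta\cdot(B,C,A)$ is standard with $\lambda$-lengths $(b,e,a)$ and fermion $\theta$.
\item[(b)] For $k\in K$, the triple $k\cdot(A,B,C)$ is standard with fermion $k\theta$.
\item[(c)] If $c,d>0$ and $\cX=ac/bd$, then $JD_{\sqrt\cX}$ takes $C$ and $A$ to the first and last points of any standard triple with $\lambda$-lengths $(c,d,e)$.
\end{enumerate}
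\end{Lem}

\begin{proof}
Part (a) follows from Lemma \ref{prime}, and (b) from \eqref{scale}. Part (c) says that $\cX\,be/a=ce/d$ and $\cX^{-1}ae/b=de/c$.
\end{proof}

This is all the algebra needed for Theorem \ref{main}. The next lemma is used only for the other two theorems. Each point of $\cL_0$ has a \emph{center} on the boundary of the upper half-plane (Appendix \ref{app}), and the centers of a standard triple are $\infty,1,0$. A triple is \emph{positive} if its centers are distinct and in this cyclic order, which is clockwise.

\begin{Lem}\label{normal}
{\rm(a)} The stabilizer of the pair $(E_+,E_-)$ in $G$ is $K$.

{\rm(b)} Every positive triple is carried to a standard one by an element of $G$. Locally, this element and the resulting fermion can be chosen to depend analytically on the triple.
\end{Lem}

\begin{proof}
(a) Since $\Psi\in K$, it suffices to consider $Q\in G_0$. If $Q$ commutes with $E_+$, it is upper triangular with $Q_{11}=Q_{33}$. If it commutes with $E_-$, it is lower triangular. Having superdeterminant one, it is then some $Z_u$.

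(b) Let $M=Q\cdot E_+$, with $Q\in G_0$, have center different from $\infty$. Then $Q_{11}$ is invertible, as is $Q_{22}$, so row reduction writes $Q$ as some $L(t,\theta)$ times an upper triangular element of $G_0$. The latter multiplies $E_+$ by a scalar $w>0$, so
\[M=w\,L(t,\theta)\cdot E_+.\]
The first row of $M$ is $w(\frac12\theta_1\theta_2-t,\theta_1,1)$ and $M_{23}=w\theta_2$. Thus $w,t,\theta$ are rational functions of $M$.

Now let $(A,B,C)$ be positive. After applying $J$ if necessary, $A$ has the above form, and $JL(t,\theta)^{-1}$ takes it to a positive multiple of $E_-$. Then $C$ has the above form, and the inverse of its matrix $L$ takes it to a positive multiple of $E_+$ while fixing $A$. Finally $B=wL(t,\theta)\cdot E_+$ with $t>0$ by positivity, and $D_{\sqrt t}$ makes the triple standard by \eqref{scale}.
\end{proof}

%======================================================================
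\section{Spin structures and ratios as one connection}\label{sec:spin}

A \emph{side} is a triangle of $\tD$ together with one of its edges. We write it as $x=ABC$, where the vertices are listed clockwise and the edge is $AC$. In the notation of Figure \ref{fig}, put
\[x'=BCA,\qquad \bar x=CDA,\qquad \theta_x=\theta,\qquad \cX_x=\cX_{\bar x}=ac/bd.\]
Data on $\Delta$ are regarded as $\pi_1$-invariant data on $\tD$, so self-folded triangles need no special care.

Given $\ws,\wi$ and the ratios, define elements of $K$ by
\[k_x=\epsilon_xZ_{h_x}^{-1},\qquad \epsilon_x=Z_{\pm1}\Psi^{(1-\delta_x)/2},\]
with the plus sign if $\ws$ crosses the edge of $x$ into the triangle of $x$. Then \eqref{ratio} gives
\begin{equation}\label{conn}
k_{\bar x}k_x=Z_{-1}.
\end{equation}
We call a $\pi_1$-invariant family $k_x\in K$ satisfying \eqref{conn} a \emph{connection}. Each element of $K$ is uniquely $\epsilon Z_h^{-1}$ with $h>0$ and $\epsilon\in\{Z_{\pm1},Z_{\pm1}\Psi\}$. Hence every connection comes from exactly one triple $(\ws,\wi,h)$.

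A \emph{gauge transformation} assigns an element of $K$ to each triangle of $\Delta$. Writing $m_x$ for the element at the triangle of $x$, we let it fix the $\lambda$-lengths and act by
\begin{equation}\label{gauge}
\theta_x\mapsto m_x\theta_x,\qquad k_x\mapsto m_{\bar x}k_xm_x^{-1}.
\end{equation}
At a single triangle, $Z_u$ with $u>0$ is the vertex rescaling. The element $Z_{-1}$ reflects both orientations and negates the fermion. The element $\Psi$ reflects $\wi$, exchanges $\theta_1$ and $\theta_2$, and inverts the three ratios of the triangle.

%======================================================================
\section{Decorated super-Teichm\"uller space}\label{sec:teich}

For a map $\ell:\tD_\infty\to\cL_0$ and a side $x=ABC$, write $\ell(x)=(\ell(A),\ell(B),\ell(C))$.

\begin{Def}\label{adm}
A pair $(\ell,\hr)$ is \emph{admissible} for given coordinates and orientations if there are elements $\Phi_x\in G$, called \emph{frames}, such that for all sides $x$ and all $\gamma\in\pi_1$:
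\begin{enumerate}
\item[(F1)] $\Phi_{x'}=P_{\theta_x}\Phi_x$;
\item[(F2)] $\Phi_{\bar x}=k_xJD_{\sqrt{\cX_x}}\,\Phi_x$;
\item[(F3)] $\Phi_x\cdot\ell(x)$ is the standard triple with the $\lambda$-lengths and fermion of $x$;
\item[(F4)] $\Phi_{\gamma x}=\Phi_x\,\hr(\gamma)^{-1}$.
\end{enumerate}
\end{Def}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The frames.} Join each side $x$ to $x'$ and to $\bar x$. The resulting graph is the tree dual to $\tD$ with each vertex blown up to a triangle. Every closed path in it can be contracted by deleting backtracks and circuits of these triangles. By Lemma \ref{prime} and \eqref{conn},
\[P_\theta^3=1,\qquad (k_{\bar x}JD_{\sqrt{\cX_x}})(k_xJD_{\sqrt{\cX_x}})=Z_{-1}J^2=1.\]
Hence (F1) and (F2) have exactly one solution with a prescribed value on one side. Any two solutions differ by $\Phi_x\mapsto\Phi_xQ^{-1}$ for a constant $Q\in G$.

\emph{The lift.} Condition (F3) prescribes $\ell$ on the vertices of each triangle. The three sides of a triangle give the same values, by (F1) and Lemma \ref{moves}(a). Adjacent triangles give the same values at the ends of their common edge, by (F2) and Lemma \ref{moves}(c), since $k_x$ fixes $E_\pm$. The triangles at an ideal vertex form a chain of adjacent triangles, so $\ell$ is well defined.

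\emph{The representation.} The coordinates are $\pi_1$-invariant, so $x\mapsto\Phi_{\gamma x}$ also solves (F1) and (F2). Hence (F4) holds for a unique $\hr(\gamma)\in G$, and applying (F4) twice shows that $\hr$ is a homomorphism. By (F3) we have $\Phi_{\gamma x}\cdot\ell(\gamma x)=\Phi_x\cdot\ell(x)$, which is (1).

\emph{Uniqueness and invariance.} The frames determine the pair, and the frames $\Phi_xQ^{-1}$ give the pair $(Q\cdot\ell,Q\hr Q^{-1})$. After a gauge transformation $m$, the elements $m_x\Phi_x$ are frames for the same pair, by Lemmas \ref{prime} and \ref{moves}(b). This covers vertex rescalings.

\emph{Proof of} (2). By (F3) each triple $\ell(x)$ is positive. The ideal triangles spanned by the centers of $\ell(x)$ and of $\ell(\bar x)$ therefore lie on opposite sides of their common edge. By (1), these triangles glue to a hyperbolic structure on $F$ with holonomy $\rho$. Let $\gamma$ generate the stabilizer of $p\in\tD_\infty$, and move the center of $\ell(p)$ to $\infty$. The triangles at $p$ lie in consecutive vertical strips, which $\rho(\gamma)$ shifts. Since $\rho(\gamma)$ fixes the body of $\ell(p)$, it is a translation. So the parts of these triangles above a high horizontal line close up to a cusp. The rest of $F$ is compact, and the structure is complete and of finite area.

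\emph{Proof of} (3). Normalize $\Phi_x=1$ for one side $x$. Then $\hr(\gamma)^{-1}$ is the product of the factors in (F1) and (F2) along a path from $x$ to $\gamma x$. The orientations enter only through the elements $k_y$, whose projections to $SL(2,\R)$ are $\pm1$ according to the direction of $\ws$. So $\tr$ is independent of $\wi$. Reversing $\ws$ on a set of edges, viewed as a cochain $\eta\in C^1(\tau;\Z_2)$, multiplies $\tr(\gamma)$ by $(-1)^{\eta(\gamma)}$. Reflections generate the coboundaries. Thus $H^1(\tau;\Z_2)=\operatorname{Hom}(\pi_1,\Z_2)$ acts simply transitively on $\cO(\tau)$, as it does on the lifts of $\rho$. The map $[\ws]\mapsto\tr$ is well defined and equivariant, hence bijective.
\end{proof}

\begin{Rem}\label{dictionary}
To compare with \cite{IPZ}, put $g_x=Z_{h_x}^{-1}\Phi_x$. Then (F1) and (F2) become
\[g_{x'}=\bigl(Z_{h_{x'}}^{-1}P_{\theta_x}Z_{h_x}\bigr)g_x,\qquad
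g_{\bar x}=\epsilon_x\bigl(JD_{\sqrt{\cX_x}}Z_{h_x}\bigr)g_x.\]
The matrices in parentheses are the general prime and upside-down transformations of \cite{IPZ}. If $g_x=1$ on a base side, the $g_x$ are therefore the admissible transformations formed there along paths from the base triangle. By (F3), the triples $g_x\cdot\ell(x)$ and $JD_{\sqrt{\cX_x}}\,g_x\cdot\ell(\bar x)$ are standard, with fermions $(h_x\theta_1,h_x^{-1}\theta_2)$ and $\epsilon_x\sigma$ in the notation of Figure \ref{fig}. This is the condition on quadrilaterals in \cite[Theorem 7.5]{IPZ}. Finally, (F4) reads $\hr(\gamma)=g_{\gamma x}^{-1}g_x$, which is how $\hr$ is defined on generators in the proof of \cite[Theorem 7.6]{IPZ}.
\end{Rem}

\begin{Rem}\label{counter}
Suppose that $\delta_x=-1$ and that $\ws$ points into $x=ABC$. The condition in \cite[Theorem 7.5]{IPZ} involves $h_x$ but not $h_{\bar x}$, so our lift also satisfies it under the convention $h_{\bar x}=h_x^{-1}$. The only change in Remark \ref{dictionary} is that $\epsilon_x$ moves to the right of the parenthesis.

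What fails under that convention is invariance under rescaling. Let the two triangles at $e$ be distinct in $F$, and take $\theta_2=\sigma_2=0$ with $\sigma_1\theta_1$ nonzero. The condition determines the lifted quadrilateral up to $G$, and by \eqref{ef} below its other diagonal satisfies
\[ef=ac+bd+\tfrac12\sqrt{abcd}\;h_x\sigma_1\theta_1.\]
If $h_{\bar x}=h_x^{-1}$ is imposed, rescaling both triangles by $2$ fixes $h_x$ and divides $\sigma_1\theta_1$ by $4$. This changes the $G$-invariant quantity $f$.
\end{Rem}

For the converse and for flips we use the fact that (F2) follows from the other conditions.

\begin{Lem}\label{auto}
Suppose that $\ell$, $\hr$ and elements $\Phi_x$ satisfy {\rm(F1)}, {\rm(F3)} and {\rm(F4)} for some $\lambda$-lengths and fermions on $\Delta$. Then {\rm(F2)} holds for a unique connection.
\end{Lem}

\begin{proof}
Let $x=ABC$. By Lemma \ref{moves}(c), the elements $\Phi_{\bar x}$ and $JD_{\sqrt{\cX_x}}\Phi_x$ send $\ell(A)$ to the same multiple of $E_+$, and $\ell(C)$ to the same multiple of $E_-$. By Lemma \ref{normal}(a) they differ by a left factor $k_x\in K$. It is $\pi_1$-invariant by (F4), and applying (F2) twice gives \eqref{conn}.
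\end{proof}

\begin{proof}[Proof of Theorem \ref{coords}]
Let $(\ell,\hr)$ satisfy (1) and (2). The center of $\ell(p)$ is fixed by the parabolic stabilizer of $p$, so it is the boundary point that the Fuchsian structure assigns to $p$. Hence every triple $\ell(x)$ is positive. For each triangle of $\Delta$, choose one side $x$ above it, and use Lemma \ref{normal}(b) to choose $\Phi_x$ and $\theta_x$ satisfying (F3). Extend to all sides by (F1) and (F4), which is possible because $\pi_1$ acts freely on triangles. By Lemmas \ref{moves}(a) and \ref{auto}, the pair is admissible.

Let $\Phi_x^*$ be frames for the same pair with other coordinates. The $\lambda$-lengths agree, since their squares are inner products. So $m_x=\Phi_x^*\Phi_x^{-1}$ fixes $E_\pm$ and lies in $K$. It is $\pi_1$-invariant by (F4). Now (F3) gives $\theta_x^*=m_x\theta_x$, then (F1) gives $m_{x'}=m_x$, and (F2) gives $k_x^*=m_{\bar x}k_xm_x^{-1}$. Thus $\ST(F)$ is the space of $\lambda$-lengths, fermions and connections modulo gauge transformations. The maps in both directions are analytic, being given locally by arithmetic operations and square roots of positive elements.

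There are $6g-6+3s$ edges and $4g-4+2s$ triangles. Choose a maximal tree in $\tau$, and use \eqref{gauge} to make $k_x=1$ on a chosen side of each of its edges. This leaves the constant gauge transformations $m\in K$, which act by conjugation on the elements $k_x$ chosen on the other $2g+s-1$ edges. The images of these elements in $K/\{Z_u:u>0\}=\Z_2\times\Z_2$ are gauge invariant and locally constant, and they record exactly $([\ws],[\wi])$. Once they are fixed, the remaining parameters range over the connected space $\R_+^{8g+4s-7|8g+4s-8}$, modulo $K$.

If $[\ws]\neq[\wi]$, one of these $k_x$ involves $\Psi$, and conjugation by $Z_u$ multiplies its ratio by $u^2$. Normalizing that ratio to $1$ leaves the group $\{Z_{\pm1},Z_{\pm1}\Psi\}$.
\end{proof}

%======================================================================
\section{Ptolemy transformations}\label{sec:ptolemy}

We prove Theorem \ref{ptolemy} by writing down frames for the two new triangles. Assume only that the two triangles at $e$ are distinct in $F$. Apply the gauge transformation equal to $k_{ABC}$ on $ABC$ and to $1$ elsewhere. It makes $k_{ABC}=1$ and replaces $\theta$ by $k_{ABC}\theta$, which we again call $\theta$. In the situation of the theorem, the new $\theta$ is $(h_e\theta_1,h_e^{-1}\theta_2)$ and $c_\theta$ is unchanged. With $\chi=\sqrt{\cX}$, we now have $\Phi_{CDA}=JD_\chi\Phi_{ABC}$, and the quantities in the theorem are
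\[\cD=\sqrt{1+\chi^2+\chi[\sigma,\theta]},\qquad \mu=\frac{\theta+\chi\sigma}{\cD},\qquad \nu=\frac{\sigma-\chi\theta}{\cD}.\]

\subsection{Even and odd transformations}

By \eqref{law} and \eqref{scale},
\[L(1,\sigma)D_\chi L(1,\theta)=D_\chi L(\cD^2,\cD\mu)=D_{\chi/\cD}\,L(1,\mu)\,D_{\cD}.\]
Since $P_\theta^{-1}=L(1,\theta)J^{-1}Z_{1/c_\theta}$, this can be written as
\begin{equation}\label{key}
P_\sigma^{-1}JD_\chi P_\theta^{-1}=Z_{c_\mu/c_\sigma}D_{\chi/\cD}\;P_\mu^{-1}\;Z_{1/c_\theta}D_{1/\cD}.
\end{equation}
The left side is $\Phi_{ACD}\Phi_{BCA}^{-1}$. Substituting $(\sigma,-\theta)$ for $(\theta,\sigma)$ preserves $\cD$, turns $\mu$ into $\nu$, and turns the left side into $Z_{-1}\Phi_{CAB}\Phi_{DAC}^{-1}$. Define the new frames along $a,d,c,b$ by
\begin{equation}\label{newframes}
\begin{aligned}
\Phi_{BDA}&=Z_{1/c_\theta}D_{1/\cD}\,\Phi_{BCA},&\qquad
\Phi_{ABD}&=Z_{c_\sigma/c_\mu}D_{\cD/\chi}\,\Phi_{ACD},\\
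\Phi_{DBC}&=Z_{c_\nu/c_\sigma}D_{1/\cD}\,\Phi_{DAC},&
\Phi_{CDB}&=Z_{-c_\theta}D_{\cD/\chi}\,\Phi_{CAB}.
\end{aligned}
\end{equation}
As $Z_{c_\nu}$ commutes with $P_\nu$, the two instances of \eqref{key} say that
\[\Phi_{BDA}=P_\mu\Phi_{ABD},\qquad \Phi_{DBC}=P_\nu\Phi_{CDB}.\]
Along $f$, put $\Phi_{DAB}=P_\mu\Phi_{BDA}$ and $\Phi_{BCD}=P_\nu^{-1}\Phi_{CDB}$. Do this in every lift of the quadrilateral and keep all other frames. Then (F1) and (F4) hold for the flipped triangulation.

By \eqref{newframes}, $\Phi_{BDA}$ takes $\ell(B)$ and $\ell(A)$ to positive multiples of $E_-$ and $E_+$. Also $\Phi_{ABD}$ takes $\ell(D)$ to a positive multiple of $E_+$, so $\Phi_{BDA}$ takes it to a positive multiple of $P_\mu\cdot E_+=E_\mu$. Hence $\Phi_{BDA}\cdot\ell(BDA)$ is standard with fermion $\mu$. In the same way $\Phi_{DBC}\cdot\ell(DBC)$ is standard with fermion $\nu$. This proves (F3) and the formulas for the fermions.

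The coefficient of $E_+$ in $\Phi_{BDA}\cdot\ell(A)$ is $\sqrt2\,ad/f$ by \eqref{standard}, and it is $\cD^{-2}\sqrt2\,ae/b$ by \eqref{newframes}. Therefore
\begin{equation}\label{ef}
ef=bd\,\cD^2=ac+bd+\sqrt{abcd}\,[\sigma,\theta].
\end{equation}
This is the stated formula, because $ac+bd=\sqrt{abcd}\,(\chi+\chi^{-1})$.

\subsection{Ratios and spin structures}

By Lemma \ref{auto}, the new frames satisfy (F2) for a unique connection, which it remains to identify. Since $[\sigma,\theta]$ annihilates $\theta_1\theta_2$ and $\sigma_1\sigma_2$,
\[\cD^2(\mu_1\mu_2+\nu_1\nu_2)=(1+\chi^2)(\theta_1\theta_2+\sigma_1\sigma_2)=\cD^2(\theta_1\theta_2+\sigma_1\sigma_2).\]
As $c_\theta=\exp(\theta_1\theta_2/6)$, it follows that $c_\mu c_\nu=c_\theta c_\sigma$.

Along the edges other than $f$, each original frame has been multiplied on the left by some $Z_{u_x}$ and some $D_t$. Counting the initial gauge transformation, \eqref{newframes} gives
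\[u_x=\frac1{h_ec_\theta},\quad -\frac{c_\theta}{h_e},\quad \frac{c_\theta}{c_\mu},\quad \frac{c_\nu}{c_\theta}\]
on the inner sides of $a,b,c,d$ respectively, and $u_x=1$ on sides of the other triangles. The group $K$ commutes with $J$ and all $D_t$, and contains no $D_t$ except $1$. Hence (F2) shows that $k_x$ is replaced by $Z_{u_{\bar x}}k_xZ_{u_x}^{-1}$. So both orientations are reversed exactly at $b$, and
\begin{equation}\label{newratio}
h_x'=h_x\,|u_x|\,|u_{\bar x}|^{-\delta_x},
\end{equation}
where $|u|$ is the positive one of $\pm u$. If $a,b,c,d$ are distinct, then $u_{\bar x}=1$ for each inner side $x$, and we obtain the stated values of $h_a',\dots,h_d'$.

Finally let $k=k_{DAB}$, so that $\Phi_{BCD}=kJD_{1/\chi}\Phi_{DAB}$. Expressing both frames through $\Phi_{BCA}$, using $\Phi_{CAB}=P_\theta\Phi_{BCA}$, gives
\[P_\nu^{-1}Z_{-c_\theta}D_{\cD/\chi}P_\theta=kJD_{1/\chi}P_\mu Z_{1/c_\theta}D_{1/\cD},\]
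that is,
\[L(1,\nu)\,Z_{-c_\theta^2/c_\nu}D_{\chi/\cD}\,L(1,\theta)^{-1}=k\,Z_{-c_\mu}D_\chi\,L(1,\mu)^{-1}Z_{1/c_\theta}D_{1/\cD}.\]
In particular $k$ lies in $G_0$ and is diagonal. Both sides are lower triangular, and their diagonals give $k=Z_u$ with $u=c_\theta^3/(c_\mu c_\nu)=c_\theta^2/c_\sigma$. So both orientations point into $DAB$, and $h_f=c_\sigma/c_\theta^2$. This proves Theorem \ref{ptolemy}. \qed

\begin{Rem}
For identified edges with $\delta_x=1$, formula \eqref{newratio} gives the ratios computed case by case in \cite[Appendix B]{IPZ}. For example, $h_a'=h_a/c_\theta^2$ when $a=b$, and $h_a'=h_ac_\mu/(h_ec_\theta^2)$ when $a=c$. The reversal at $b$ occurs in all cases, including $b=d$, for which no sign change is listed there.
\end{Rem}

%======================================================================
\appendix
\section{Notation and conventions}\label{app}

These are the conventions of \cite{IPZ}. Scalars lie in a real Grassmann algebra, topologized coefficientwise. The \emph{body} $a_\#$ of $a$ is its constant term, and $a>0$ means that $a$ is even with $a_\#>0$. Such an element has a unique positive square root. The space $\R_+^{m|n}$ consists of $m$ positive and $n$ odd elements.

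We use matrices with even Latin and odd Greek entries,
\[Q=\mat{a&\gamma&b\\ \alpha&f&\delta\\ c&\beta&d},\qquad
Q^*=\mat{d&-\delta&-b\\ \beta&f&-\gamma\\ -c&\alpha&a}.\]
They are multiplied with an extra minus sign on each product of two odd entries; for instance $(QQ')_{11}=aa'-\gamma\alpha'+bc'$. The group $G_0$ consists of the matrices with $f>0$ and superdeterminant $1$. For a triangular matrix the superdeterminant is $ad/f$.

The involution $Q\mapsto Q^*$ is a supertranspose followed by conjugation by $J$, and it reverses products. One sets $\SL(1|2)=\langle\Psi\rangle\ltimes G_0$, where $\Psi^2=1$ and $\Psi Q\Psi=(Q^*)^{-1}$. By inspection,
\begin{equation}\label{star}
Z_u^*=Z_u,\quad D_a^*=D_a^{-1},\quad J^*=J^{-1},\quad L(t,\theta)^*=L(-t,-\Psi\theta),\quad E_\pm^*=-E_\pm.
\end{equation}
The space $\R^{2,2|4}$ consists of the matrices $M$ whose supertrace $\operatorname{str}M=a+d-f$ vanishes. The adjoint action is $Q\cdot M=QMQ^{-1}$ and $\Psi\cdot M=-M^*$. It preserves the inner product $\langle M,M'\rangle=-\frac12\operatorname{str}(MM')$.

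The projection $\SL(1|2)\to SL(2,\R)$ is given by
\[\Psi\mapsto1,\qquad Q\mapsto\frac1{\sqrt{f_\#}}\mat{a_\#&b_\#\\c_\#&d_\#}.\]
The bodies of the four corner entries of a point of $\cL_0$ form a vector in the positive light cone of $\mathfrak{sl}(2,\R)\simeq\R^{2,1}$, equivariantly for this projection. The ray of that vector is a boundary point of the hyperbolic plane, which we call the center. We use the upper half-plane model in which $E_-$ has center $\infty$ and $L(t,\theta)\cdot E_+$ has center $t_\#$.

\end{document}
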